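\documentclass{article}
\usepackage{amssymb,latexsym,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\J}{{\mathbf J}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\proof}{\smallskip\noindent{\bf Proof\ }}
\newcommand{\qed}{\ \ $\blacksquare$\medskip}
\newcommand{\qer}{\ \ $\blacklozenge$}

\begin{document}
\title{Persistence and bifurcation of relative equilibria\\
by Lagrange multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chossat, Lewis, Ortega, and Ratiu showed that a nondegenerate relative
equilibrium of a Hamiltonian system with a proper Abelian symmetry lies on
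a surface of relative equilibria, and they computed the rank of that
surface. We prove their theorem with an ordinary slice, one application of
the Implicit Function Theorem, and Lagrange multipliers. No symplectic
normal form, reduction, or rank computation is required. The isotropy
turns out to be constant along the surface, which is therefore itself a
symplectic manifold. Fixing the momentum also gives a short proof of their
count of bifurcating solutions with maximal isotropy of complex type, under
a definiteness condition that their argument uses. An example shows that
this condition cannot be omitted.
\end{abstract}

\tableofcontents

\section{Introduction}

When a symmetry group acts freely, the continuation of a nondegenerate
relative equilibrium to nearby momentum values is classical and goes back
to Arnold~\cite{arnold}. At points with nontrivial isotropy the momentum
level sets and the reduced spaces may be singular. This case was taken up
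by Montaldi~\cite{montaldi}, Ortega and Ratiu~\cite{or97}, and Lerman and
Singer~\cite{ls}, who found a symplectic manifold of relative equilibria
for torus actions.

Chossat, Lewis, Ortega, and Ratiu~\cite{clor} extended the result of Lerman
and Singer to proper actions of Abelian groups. Their persistence theorem
\cite[Theorem 4.3 and Corollary 4.4]{clor} is the main subject of this
paper. (We use the numbering of the arXiv version.) They work in the
Marle--Guillemin--Sternberg (MGS) normal form, split the critical point
equation into four parts, and solve these in succession. The rank of the
resulting surface is found by implicit differentiation, and a symplectic
submanifold is identified from the explicit symplectic form of the model.
The closest later treatment that we know is that of Montaldi and
Rodr\'{\i}guez-Olmos~\cite{mro}, which also covers non-Abelian groups. It
derives the bundle equations on the MGS model, characterizes their relative
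equilibria, and then applies the Implicit Function Theorem on fixed point
subspaces.

Our goal is a proof in which none of this preparation is needed. If $H$ is
the isotropy group of the relative equilibrium, we fix only the components
of the momentum that are complementary to the Lie algebra of $H$. On any
slice their level sets are smooth and $H$--invariant, so Arnold's argument
applies to them. The critical point that it produces is unique, and hence
fixed by $H$. The remaining components of the momentum have zero derivative
at such a point, so they play no role. That uniqueness forces symmetry is a
standard principle, and branches of constant orbit type are studied
in~\cite{mro}. What we offer is the short route to the complete theorem.

Section~\ref{setting} fixes the notation. The persistence theorem is proved
in Section~\ref{persistence} and then restated in the coordinates
of~\cite{clor}.

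Section~\ref{bifurcation}, which is independent of
Section~\ref{persistence}, treats the bifurcation theorem
\cite[Theorem 5.2]{clor}. There we use the perturbation of a nondegenerate
critical manifold, a method due to Weinstein~\cite{weinstein}. Ortega and
Ratiu~\cite{or04} have already counted relative equilibria on energy levels
by Lusternik--Schnirelmann theory, after a Lyapunov--Schmidt reduction and
a blow-up. On momentum levels the constraint is exactly quadratic, and one
rescaling does all the work. We have to state as a hypothesis a
definiteness property that is used in~\cite{clor};
Section~\ref{example} shows why.

\section{Relative equilibria as critical points on a slice}
\label{setting}

Throughout, $(M,\omega)$ is a finite dimensional symplectic manifold on
which a Lie group $G$ acts properly and canonically, with equivariant
momentum map $\J:M\to\fg^*$, and $h\in C^\infty(M)$ is $G$--invariant. The
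components $\J^\zeta=\langle\J,\zeta\rangle$ satisfy
$D\J^\zeta=\omega(\zeta_M,\cdot)$. Consequently
\begin{equation}
\label{vanishing}
D\J^\zeta(m)=0\quad\Longleftrightarrow\quad\zeta\in\fg_m,
\end{equation}
where $\fg_m$ is the Lie algebra of the isotropy group $G_m$. A point $m$
is a {\bfi relative equilibrium} with {\bfi generator} $\zeta$ if
$X_h(m)=\zeta_M(m)$, that is, if $m$ is a critical point of $h-\J^\zeta$.

We fix a relative equilibrium $m_e$ with generator $\xi$, and write
$\mu=\J(m_e)$, $H=G_{m_e}$, and $\fh=\fg_{m_e}$. The group $H$ is compact.
By the Slice Theorem of Palais~\cite{palais} there is a {\bfi slice} at
$m_e$. This is an $H$--invariant submanifold $N\ni m_e$ such that
$[g,m]\mapsto g\cdot m$ is a diffeomorphism of $G\times_HN$ onto an open
subset of $M$. In particular, $G_m\subset H$ and $T_mM=\fg\cdot m+T_mN$ for
all $m\in N$, and the sum is direct at $m_e$. It follows that
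\begin{equation}
\label{slice}
\mbox{\it a $G$--invariant function is critical at $m\in N$ iff its
restriction to $N$ is.}
\end{equation}

The {\bfi MGS normal form}~\cite{marle,gs,book} is not used in the proof of
Theorem~\ref{main}. We recall it because the statements of~\cite{clor} are
written in terms of it. Choose an ${\rm Ad}_H$--invariant splitting
$\fg=\fh\oplus\fm\oplus\fq$ with $\fg_\mu=\fh\oplus\fm$, and use it to
regard $\fh^*$ and $\fm^*$ as subspaces of $\fg^*$. The space
$V=\ker D\J(m_e)/\fg_\mu\cdot m_e$ is a symplectic representation of $H$,
with momentum map $\J_V^\alpha(v)=\frac12\omega_V(\alpha\cdot v,v)$. An
invariant neighborhood of $G\cdot m_e$ can be identified, as a Hamiltonian
$G$--space, with a neighborhood of the zero section of
$Y=G\times_H(\fm^*\times V)$, in such a way that $m_e=[e,0,0]$ and
\begin{equation}
\label{mgs}
\J([g,\eta,v])={\rm Ad}^*_{g^{-1}}\bigl(\mu+\eta+\J_V(v)\bigr).
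\end{equation}

\section{Persistence for Abelian symmetry groups}
\label{persistence}

In this section $G$ is Abelian. Thus $\J$ is invariant and
$\fg=\fh\oplus\fm$.

\begin{definition}
\label{nondegenerate}
The relative equilibrium $m_e$, with generator $\xi$, is
{\bfi nondegenerate} if the restriction of $D^2(h-\J^\xi)(m_e)$ to
$\ker D\J(m_e)$ has kernel $\fg\cdot m_e$.
\end{definition}

\begin{theorem}
\label{main}
Let $G$ be Abelian and $m_e$ nondegenerate. Let $N$ be any slice at $m_e$,
and define $\pi:N\to\fm^*$ by $\pi(m)=(\J(m)-\mu)|_\fm$. After shrinking
$N$, there are neighborhoods $B\subset\fm^*$ and $U\subset\fh$ of zero and
smooth maps $s:B\to N$ and $\beta:B\to\fm$, with $s(0)=m_e$, $\beta(0)=0$,
and $\pi\circ s={\rm id}$, such that:
\begin{description}
\item[(i)] The point $s(\eta)$ has isotropy group $H$. It is a relative
equilibrium with generator $\xi+\alpha+\beta(\eta)$ for every
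$\alpha\in\fh$.
\item[(ii)] Every relative equilibrium $m\in N$ with a generator in
$\xi+U+\fm$ equals $s(\pi(m))$.
\item[(iii)] The set $\Sigma=G\cdot s(B)$ is a symplectic submanifold of
$M$ consisting of relative equilibria. It is diffeomorphic to
$G/H\times B$, so $\dim\Sigma=2(\dim G-\dim H)$.
\end{description}
\end{theorem}

\proof
{\bf Step 1: continuation.}
If $0\neq\zeta\in\fm$, then $\J^\zeta|_N$ is not critical at $m_e$,
by~(\ref{vanishing}) and~(\ref{slice}). So $\pi$ is a submersion near
$m_e$. Since $D\J^\alpha(m_e)=0$ for $\alpha\in\fh$, the tangent space of
$\pi^{-1}(0)$ at $m_e$ is $T_{m_e}N\cap\ker D\J(m_e)$. This is a complement
to $\fg\cdot m_e$ in $\ker D\J(m_e)$. Hence $m_e$ is a nondegenerate
critical point of $h-\J^\xi$ on $\pi^{-1}(0)$.

Apply the Implicit Function Theorem in coordinates in which $\pi$ is a
projection. After shrinking $N$, for each $(\eta,\alpha)$ in a neighborhood
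$B\times U$ of zero, the function $h-\J^{\xi+\alpha}$ has exactly one
critical point $s(\eta,\alpha)$ on $\pi^{-1}(\eta)$, and this point depends
smoothly on $(\eta,\alpha)$. As $H$ is compact and fixes $m_e$, we can keep
$N$ invariant under $H$, and we can arrange that $\pi(N)=B$.

\smallskip\noindent
{\bf Step 2: symmetry.}
Put $s(\eta)=s(\eta,0)$. The group $H$ preserves both $\pi^{-1}(\eta)$ and
$h-\J^\xi$, so it fixes the unique critical point $s(\eta)$. Thus
$G_{s(\eta)}=H$, and~(\ref{vanishing}) gives $D\J^\alpha(s(\eta))=0$ for
all $\alpha\in\fh$. By uniqueness, $s(\eta,\alpha)=s(\eta)$.

By the Lagrange multiplier rule there is a unique $\beta(\eta)\in\fm$,
smooth in $\eta$, such that $h-\J^{\xi+\beta(\eta)}$ is critical on $N$ at
$s(\eta)$. By~(\ref{slice}) it is critical there on $M$, which proves~(i).
Conversely, $\J^\zeta$ is constant on the fibers of $\pi$ when
$\zeta\in\fm$. A point of $N$ with a generator in $\xi+\alpha+\fm$ is
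therefore critical for $h-\J^{\xi+\alpha}$ on its fiber, which proves~(ii).

\smallskip\noindent
{\bf Step 3: the symplectic form.}
Since $s$ is a section of $\pi$, its image is a submanifold of $N$, and $H$
fixes it pointwise. So $\Sigma\simeq G\times_Hs(B)=G/H\times B$ is a
submanifold of $M$. It consists of relative equilibria because the
functions $h-\J^\zeta$ are $G$--invariant. Its tangent space at $s(\eta)$
is $\fm\cdot s(\eta)\oplus Ds(\eta)\fm^*$. For $\zeta,\zeta'\in\fm$ and
$\nu\in\fm^*$, the invariance of $\J$ and the identity
$\pi\circ s={\rm id}$ give
\[
\omega(\zeta_M,\zeta'_M)=D\J^\zeta\cdot\zeta'_M=0,
\qquad
\omega(\zeta_M,Ds\cdot\nu)=D(\J^\zeta\circ s)\cdot\nu
=\langle\nu,\zeta\rangle .
\]
In dual bases, $\omega|_\Sigma$ therefore has the invertible matrix
$\left(\begin{smallmatrix}0&I\\-I&*\end{smallmatrix}\right)$ at $s(\eta)$.
By $G$--invariance it is nondegenerate everywhere.
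\qed

The statements of~\cite{clor} are obtained by choosing a particular slice.

\begin{corollary}[{\cite[Theorem 4.3 and Corollary 4.4]{clor}}]
\label{clor form}
Let $G$ be Abelian and $m_e$ nondegenerate. In the MGS normal form there is
a smooth function $v(\eta,\alpha)\in V$, defined near
$(0,0)\in\fm^*\times\fh$, with $v(0,0)=0$, such that
$[g,\eta,v(\eta,\alpha)]$ is a relative equilibrium with a generator in
$\xi+\alpha+\fm$. This property determines $v$ locally. The function $v$
and the surface $S=\{[g,\eta,v(\eta,\alpha)]\}$ satisfy
\begin{align*}
{\rm rank}\,D_\alpha v(\eta,\alpha)&=\dim H-\dim H_{v(\eta,\alpha)},\\
{\rm rank}\,S_{[g,\eta,v(\eta,\alpha)]}
&=2(\dim G-\dim H)+(\dim H-\dim H_{v(\eta,\alpha)}),
\end{align*}
where the rank of $S$ is that of its parameterization by
$(g,\eta,\alpha)$. There is a symplectic manifold of relative equilibria
through $m_e$ of dimension $2(\dim G-\dim H)$.
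\end{corollary}

\proof
Take $N=\{[e,\eta,v]\}$. Then $\pi([e,\eta,v])=\eta$ by~(\ref{mgs}), so
$s(\eta)=[e,\eta,v(\eta)]$ for a smooth function $v(\eta)$. By~(i)
and~(ii), the required function is $v(\eta,\alpha)=v(\eta)$, and
$H_{v(\eta)}=H$. Both sides of the first formula are thus zero. Finally
$S=\Sigma$, and the rest is~(iii).
\qed

\begin{remark}
\normalfont
The statement in~\cite{clor} has $Dv$ in the first formula, while the proof
there computes $D_\alpha v$. For the full derivative the formula depends on
the chart. On $T^*S^1\times\bR^2$, with coordinates $(\theta,\eta,x,y)$ and
$G=S^1$ translating $\theta$, the Hamiltonian
$h=\frac12(x^2+y^2)-\eta x$ has $H=\{e\}$ and $v(\eta)=(\eta,0)$.

The formula does hold for the full derivative in a suitable MGS chart.
Since $v(\eta)$ is fixed by $H$, the function
$k([g,\eta,w])=\omega_V(v(\eta),w)$ is well defined and $G$--invariant. For
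Abelian $G$, Hamilton's equations on $Y$ (see \cite[Section 2.1]{mro}) read
$\dot g=g\cdot D_\eta k$, $\dot\eta=0$, $\dot w=v(\eta)$. The time-one map
is an equivariant symplectomorphism that preserves $\J$, fixes $m_e$, and
carries $\{w=0\}$ to $\Sigma$. Composing with it gives an MGS chart in
which $v\equiv0$.\qer
\end{remark}

\begin{remark}
\normalfont
Definition~\ref{nondegenerate} says that the Hessian is nondegenerate on
$V$. This is the hypothesis used in the proof in~\cite{clor}, although the
formula displayed there omits the restriction to $\ker D\J(m_e)$. The
restriction is needed. On $T^*S^1\times\bR^2$ the unrestricted Hessian of
$h=\eta x+x^3+y^2$ at the origin has kernel $\fg\cdot m_e$, but there are
no relative equilibria with $\eta>0$.\qer
\end{remark}

\begin{remark}
\normalfont
The persistence of formal stability \cite[Proposition 4.7]{clor} also
follows. As in Step~1, $T_{s(\eta)}\pi^{-1}(\eta)$ is a complement to
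$\fg\cdot s(\eta)$ in $\ker D\J(s(\eta))$. The Hessian of
$h-\J^{\xi+\beta(\eta)}$ on this space is continuous in $\eta$, so it stays
definite near $\eta=0$ if it is definite at $\eta=0$. Moreover,
$\xi+\beta(\eta)\in\fm$ whenever $\xi\in\fm$.\qer
\end{remark}

\section{Bifurcation with maximal isotropy of complex type}
\label{bifurcation}

We now let $G$ be arbitrary and work in the MGS normal form. Put
$\Gamma=H\cap G_\xi$ and
\[
f(v)=(h-\J^\xi)([e,0,v])-(h-\J^\xi)(m_e),\qquad
A=D^2f(0),\qquad V_0=\ker A .
\]
The function $f$ is $\Gamma$--invariant, and $f(0)=0$, $Df(0)=0$. As
in~\cite{clor}, we assume that $V_0^\Gamma=\{0\}$ and that $K$ is maximal
among the proper isotropy subgroups of $\Gamma$ on $V_0$, with
$L=N_\Gamma(K)/K$ isomorphic to $S^1$ or $S^1\times{\mathbb Z}_2$. Let
$\bR a$ be an $N_\Gamma(K)$--invariant complement to ${\rm Lie}(K)$ in
${\rm Lie}(N_\Gamma(K))$. This line is equivariantly isomorphic to the Lie
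algebra of the Abelian group $L$, so $N_\Gamma(K)$ fixes $a$. The quadratic
form $Q=\J_V^a$ is therefore $N_\Gamma(K)$--invariant.

Suppose that $(v,t)\in V^K\times\bR$ is small and satisfies
\begin{equation}
\label{eigen}
Df(v)=t\,DQ(v).
\end{equation}
Let $\beta\in\fm$ be the derivative of $(h-\J^\xi)([e,\eta,v])$ with
respect to $\eta$ at $\eta=0$, and put $\Xi=\xi+ta+\beta+\gamma$ with
$\gamma\in\fq$. By~(\ref{mgs}), the restriction of $h-\J^\Xi$ to the slice
is critical at $m=[e,0,v]$. Thus $m$ is a relative equilibrium with
generator $\Xi$ exactly when the derivative also vanishes on
$(\fm\oplus\fq)\cdot m$, that is, when ${\rm ad}^*_\Xi\J(m)$ vanishes on
$\fm\oplus\fq$. Vanishing on $\fq$ is a linear equation for $\gamma$. It has
a unique solution, which is small, because
$\gamma\mapsto({\rm ad}^*_\gamma\mu)|_\fq$ is an isomorphism. Vanishing on
$\fm$ is the {\bfi rigid residual equation} of~\cite{clor}. We make two
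hypotheses.
\begin{description}
\item[(R)] The rigid residual equation holds at all small solutions
$(v,t)\in V^K\times\bR$ of~(\ref{eigen}).
\item[(D)] The form $Q$ is definite on $V_0^K$. Replacing $a$ by $-a$ if
necessary, we take it to be positive.
\end{description}
Hypothesis (R) is automatic if $G$ is Abelian or $H=G$. It is assumed
in~\cite{clor}, on a set that contains all these solutions. Hypothesis (D)
is not listed in \cite[Theorem 5.2]{clor}, whose conclusion is said to hold
generically. However, the proof there rests on an identity expressing
$Q|_{V_0^K}$ as a nonzero multiple of an invariant squared norm, which is
precisely~(D).

\begin{theorem}
\label{complex}
In the situation just described, $L\simeq S^1$. If {\rm(R)} and {\rm(D)}
hold, then for every sufficiently small $\epsilon>0$ there are at least
$n=\frac12\dim V_0^K$ distinct $\Gamma$--orbits of relative equilibria
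$[e,0,v]$ with $\Gamma_v=K$ and $Q(v)=\epsilon^2$. As $\epsilon\to0$, they
tend to $m_e$ and their generators tend to $\xi$.
\end{theorem}

\proof
Write $E=V^K$ and $E_0=V_0^K$. By maximality, each nonzero vector of $E_0$
has isotropy group $K$, so $L$ acts freely on $E_0\setminus\{0\}$. Every
element of order two must then act as $-I$, so there is only one such
element. This rules out $S^1\times{\mathbb Z}_2$. A free linear circle
action is scalar multiplication on $\bC^n$. Hence the sphere
$Z=\{u\in E_0\mid Q(u)=1\}$ has quotient $Z/L\simeq\mathbb{CP}^{n-1}$.

Let $E_1$ be the $Q$--orthogonal complement of $E_0$ in $E$. It is
$L$--invariant, and $E=E_0\oplus E_1$ by~(D). As $A$ is $K$--invariant, the
kernel of $A|_E$ is $E_0$, so $A$ is nondegenerate on $E_1$. The map
\[
w(u,y)=\sqrt{1-Q(y)}\;u+y,\qquad u\in Z,\quad y\in E_1\mbox{ small},
\]
is an equivariant diffeomorphism onto a neighborhood of $Z$ in the
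hypersurface $\{Q=1\}$ of $E$. By Taylor's formula,
$\varphi(\epsilon,u,y)=\epsilon^{-2}f(\epsilon\,w(u,y))$ extends smoothly
to $\epsilon=0$, with
\[
\varphi(0,u,y)=\tfrac12A(y,y).
\]
Since $Z$ is compact, the Implicit Function Theorem gives, for small
$\epsilon$ and all $u\in Z$, a unique small solution $y=y_\epsilon(u)$ of
$D_y\varphi=0$. It is smooth and $L$--equivariant, and $y_0=0$. The
function $\psi_\epsilon(u)=\varphi(\epsilon,u,y_\epsilon(u))$ descends to
$\mathbb{CP}^{n-1}$. By the Lusternik--Schnirelmann theorem, a smooth
function on a closed manifold has more critical points than the cup length
of the manifold. So $\psi_\epsilon$ has at least $n$ critical $L$--orbits.

If $u$ is critical for $\psi_\epsilon$, then both $D_u\varphi$ and
$D_y\varphi$ vanish at $(\epsilon,u,y_\epsilon(u))$. Thus
$v=\epsilon\,w(u,y_\epsilon(u))$ is a critical point of $f$ on
$E\cap\{Q=\epsilon^2\}$, and~(\ref{eigen}) holds on $E$ for some multiplier
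$t$. It then holds on $V$, because the $K$--invariant covector
$D(f-tQ)(v)$ vanishes on $V^K$. Evaluating~(\ref{eigen}) on $v$ gives
$2t=A(y_\epsilon(u),y_\epsilon(u))+O(\epsilon)$, so $t\to0$. By~(R),
$[e,0,v]$ is a relative equilibrium, and its generator $\Xi$ tends to
$\xi$.

Finally, a $\Gamma$--equivariant projection of $V$ onto $V_0$ sends $v$ to
$\epsilon(u+O(\epsilon))$, a nonzero vector of $E_0$. Hence $\Gamma_v=K$.
An element of $\Gamma$ that maps one such point to another normalizes $K$,
so distinct $L$--orbits lie in distinct $\Gamma$--orbits.
\qed

\begin{remark}
\normalfont
The proof in~\cite{clor} counts branches in the same sense, as solutions at
each small amplitude, and obtains the bound only generically.
Theorem~\ref{complex} needs no assumption on the higher order terms of $h$,
nor the commutation hypothesis $[{\rm Lie}(N_\Gamma(K)),\fh^K]=0$
of~\cite{clor}.

Smooth curves of solutions are obtained as follows. We have $\psi_0=0$ and
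$\psi_{-\epsilon}(u)=\psi_\epsilon(-u)=\psi_\epsilon(u)$, so
$\chi_\epsilon=\epsilon^{-2}\psi_\epsilon$ is smooth at $\epsilon=0$. If
$\chi_0$ is a Morse function on $\mathbb{CP}^{n-1}$, then each of its
critical points, of which there are at least $n$, continues smoothly in
$\epsilon$.\qer
\end{remark}

\section{An example without bifurcation}
\label{example}

We close by showing that (D) does not follow from the other hypotheses, and
that no genericity assumption on the higher order terms can replace it. Let
$G=S^1$ act diagonally on $T^*\bR^2=\bC^2$, with momentum map
$\J(q,p)=\langle iq,p\rangle$, and let
\[
h(q,p)=\tfrac12|p|^2-|q|^4+R(q,p).
\]
Here $R$ is any invariant function with $|\nabla R|\le r^3/8$ near the
origin, where $r^2=|q|^2+|p|^2$. There are no cubic invariants, so this
class contains every invariant Hamiltonian with quadratic part
$\frac12|p|^2$ and quartic part close to $-|q|^4$.

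Take $m_e=0$ and $\xi=0$. Then $\Gamma=G$, $V_0=\{p=0\}$, $K=\{e\}$, and
$L=S^1$. All the listed hypotheses of \cite[Theorem 5.2]{clor} hold, and
the predicted number of branches is one. But $Q=\J$ vanishes on $V_0$,
so (D) fails. The critical point equations of $h-t\J$ are equivalent to
\[
p=itq-\nabla_pR,\qquad (4|q|^2+t^2)\,q=\nabla_qR-it\,\nabla_pR .
\]
For $|t|\le1$ and $r$ small, the first equation gives $r\le2|q|$. The
second then gives $4|q|^3\le r^3/4\le2|q|^3$. Hence $q=p=0$, and no branch
of relative equilibria bifurcates from $(m_e,\xi)$.

\end{document}
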